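# Frozen-In Screening and the Dipole Moment of Tunneling Centers in Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-level systems of a cold glass carry electric dipoles of about a Debye. The random-walk estimate of Lubchenko, Silbey and Wolynes reproduces this magnitude once a partial charge on the molecular units is assumed. We eliminate that parameter. The charges moved by a transition were screening one another when the liquid froze, so their statistics follow from the dielectric constants of the liquid and the glass. The resulting expression for the dipole contains the earlier estimate as its weakly polar limit, and saturates in polar substances. For a broad class of discrete models, we prove that the saturation value is an upper bound at any Coulomb coupling, and that much larger dipoles are exponentially rare. Rotational invariance gives an optimal lower bound, valid for any local piezoelectric response. Lower bounds on the sub-terahertz absorption and the dielectric loss follow.

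## I. Introduction

A glass keeps a record of the liquid from which it was made. The record includes frozen fluctuations of density and stress, as well as alternative structures that remain accessible to small regions. Below about a kelvin, tunneling between such structures produces the two-level systems (TLS) that dominate the heat capacity and the absorption of sound [1,2]. The same centers absorb microwaves and limit the coherence of superconducting circuits [3]. Their electrical effects are controlled by $\boldsymbol\mu_T$, the change of dipole moment during a transition.

In the random first order transition (RFOT) theory [4], a transition involves $(\xi/a)^3\approx200$ beads of size $a$. Each moves by about the Lindemann length $d_L\approx0.1a$. Lubchenko, Silbey and Wolynes (LSW) [5] grouped the beads into pairs with charges $\pm\zeta e$ and added the dipole changes as a random walk:

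$$
\mu_0^2=(\zeta ea)^2\,\frac{(\xi/a)^3}{2}\left(\frac{d_L}{a}\right)^2 . \tag{1}
$$

They reached a similar formula using a local piezoelectric constant borrowed from quartz. They also interpreted the dipole as a frozen polarization fluctuation and suggested that $\zeta$ has an intrinsic upper bound. Yet $\zeta\approx0.1$ remained an input, and no bound was derived.

Later calculations have concerned particular materials. Simulations of silica show that the atomic contributions to the dipole partly cancel [6], and dipoles of candidate defects in alumina have been computed [7]. General theories of interacting TLS take the dipole as given [8]. Charge disorder also enters the theory of one-phonon infrared absorption [9,10], where its strength and correlations are modeled or fitted.

In this article, we compute the charge statistics from the equilibrium of the liquid at the glass transition temperature $T_g$. There are three main results:

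- Eq. (4) gives the dipole with no partial charge in it.
- Eqs. (12)–(14) bound its magnitude and distribution from above, without a continuum approximation.
- Eq. (21) bounds it from below, however the material relaxes internally.

The tools are standard: the screening sum rule [11] and the sine-Gordon representation of Coulomb systems [12]. To our knowledge, neither has been used to determine the TLS dipole.

## II. Coupling of a Single Tunneling Center to an Electric Field

We use Gaussian units with $k_B=1$. A macroscopic field $\mathbf E$ shifts the energy splitting by $-\boldsymbol\mu_T\cdot\mathbf E$. We adopt two premises of the LSW picture.

**(a)** The glass inherits the equilibrium structure of the isotropic, achiral liquid at $T_g$. The fast polarization, electronic and vibrational, forms a uniform background with the dielectric constant $\epsilon_g$ of the glass. The remaining, slow charge density $\rho(\mathbf r)$ freezes. In the liquid, it raises the static dielectric constant to $\epsilon_s$.

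**(b)** The displacement field $\mathbf u(\mathbf r)$ connecting the two structures is chosen by steric forces, independently of the frozen charges. It vanishes at infinity.

Angular brackets denote an average over the frozen charges at fixed $\mathbf u$. For the upper bound, premise (b) will be relaxed.

### A. Molecular View: A Screened Random Walk

Suppose first, as in Eq. (1), that each charge moves with the material. Then $\boldsymbol\mu_T=\int\rho\,\mathbf u\,dV$, and

$$
\langle\mu_T^2\rangle=\int_k S(k)\,|\mathbf u_{\mathbf k}|^2 .
$$

Here $S(k)$ is the power spectrum of $\rho$, and $\int_k\equiv\int d^3k/(2\pi)^3$.

To find $S$, apply to the liquid a weak potential wave $\varphi$, already reduced by the background. By the fluctuation-dissipation theorem, it induces the slow charge $-S\varphi/T_g$. This charge adds $-4\pi S\varphi/(\epsilon_gk^2T_g)$ to the potential. The total potential is $\epsilon_g\varphi/\epsilon(k)$, by the definition of the static dielectric function $\epsilon(k)$. Thus we recover the sum rule [11]

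$$
S(k)=\frac{\epsilon_gT_g}{4\pi}\,k^2\left[1-\frac{\epsilon_g}{\epsilon(k)}\right], \tag{2}
$$

and with it

$$
\langle\mu_T^2\rangle=\frac{\epsilon_gT_g}{4\pi}\int_k\left[1-\frac{\epsilon_g}{\epsilon(k)}\right]k^2|\mathbf u_{\mathbf k}|^2 . \tag{3}
$$

This includes all correlations among the charges. If $\mathbf u$ is smooth on the range of the molecular correlations, then $\epsilon(k)$ may be replaced by $\epsilon_s$, and

$$
\boxed{\;\langle\mu_T^2\rangle=\mu_*^2\left(1-\frac{\epsilon_g}{\epsilon_s}\right),\qquad
\mu_*^2\equiv\frac{\epsilon_gT_g}{4\pi}\,\Omega,\qquad
\Omega\equiv\int|\nabla\mathbf u|^2dV .\;} \tag{4}
$$

The volume $\Omega$ is purely mechanical. All the chemistry is contained in two measurable dielectric constants.

To compare with Eq. (1), note that the ends of a randomly oriented bond have the mean square relative displacement $a^2|\nabla\mathbf u|^2/3$. Equating this to $d_L^2$ throughout the domain gives

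$$
\Omega=3\xi^3(d_L/a)^2\approx6a^3 .
$$

For independent dipoles $\zeta ea$, one per volume $2a^3$, we have $\epsilon_s-\epsilon_g=2\pi\zeta^2e^2/(3aT_g)$. Eq. (4) then becomes $\langle\mu_T^2\rangle=\mu_0^2\,\epsilon_g/\epsilon_s$. The LSW formula, including its numerical coefficient, is therefore the limit $\epsilon_s\to\epsilon_g$.

At any polarity, Eq. (1) remains valid if $\zeta$ is replaced by

$$
\zeta_{\rm eff}=\zeta_*\sqrt{1-\epsilon_g/\epsilon_s},\qquad
\zeta_*^2=\frac{3\epsilon_g\,aT_g}{2\pi e^2}. \tag{5}
$$

The effective partial charge thus has an upper bound, set by the balance of thermal and Coulomb energies.

*Discrete beads.* Eq. (4) requires a smooth displacement. We now show that, for thermally distributed charges, the bound $\mu_*$ survives for arbitrary displacements and arbitrary coupling.

Take any finite set of beads, in two structures labeled 1 and 2. Let $\mathbf q$ be the vector of bead charges, each spread over its bead. The Coulomb energies are $U_s=\mathbf q\cdot C_s\mathbf q/2$, where the matrices $C_1$ and $C_2$ include the self-energies and are positive definite. Let $\mathbf d_j$ collect the $j$th Cartesian components of the bead displacements, so that $\mu_{T,j}=\mathbf d_j\cdot\mathbf q$.

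The short-range chemical forces assign the charges a probability law $\nu(d\mathbf q)$, with second moment matrix $\Sigma$. Ignoring the Coulomb energy would give the random-walk value

$$
\mu_0^2=\sum_j\mathbf d_j\cdot\Sigma\,\mathbf d_j .
$$

For independent neutral pairs, this is Eq. (1).

A TLS must be nearly degenerate, and its splitting $\Delta=\Delta_{\rm st}+U_2-U_1$ depends on the charges. This selection can be included exactly. Let the steric part $\Delta_{\rm st}$ have a density proportional to $e^{\theta\Delta_{\rm st}/T_g}$, with $0\le\theta\le1$. The choice $\theta=0$ is a flat spectrum, while $\theta=1$ is the exponentially growing spectrum of a random energy model.

The joint weight of $\mathbf q$ and $\Delta$ is $\nu(d\mathbf q)\,e^{-U_1/T_g}e^{\theta(\Delta-U_2+U_1)/T_g}$. At any fixed splitting, the charges therefore have the weight

$$
\nu(d\mathbf q)\,e^{-\mathbf q\cdot K\mathbf q/2},\qquad
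K=\frac{(1-\theta)C_1+\theta C_2}{T_g}. \tag{6}
$$

We assume that the characteristic function $\hat\nu(\boldsymbol\phi)=\int\nu(d\mathbf q)\,e^{i\boldsymbol\phi\cdot\mathbf q}$ is non-negative. This holds for centered Gaussian charges with any correlations. It also holds whenever the pattern $\mathbf q$ is the difference of two independent patterns drawn from one arbitrary law.

Following the method of Ref. [12], complete the square:

$$
\mathbf t\cdot\mathbf q-\tfrac12\mathbf q\cdot K\mathbf q
=\tfrac12\mathbf t\cdot K^{-1}\mathbf t-\tfrac12(\mathbf q-\mathbf s)\cdot K(\mathbf q-\mathbf s),
\qquad \mathbf s=K^{-1}\mathbf t .
$$

The exponential of the last term is the average of $e^{i\boldsymbol\phi\cdot(\mathbf q-\mathbf s)}$ over a Gaussian vector $\boldsymbol\phi$ with covariance $K$. Integrating over $\mathbf q$, and using that $\hat\nu$ is even, gives

$$
\langle e^{\mathbf t\cdot\mathbf q}\rangle
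=e^{\mathbf t\cdot K^{-1}\mathbf t/2}\;\overline{\cos(\mathbf s\cdot\boldsymbol\phi)} . \tag{7}
$$

The bar denotes an average with the weight $e^{-W}=\hat\nu(\boldsymbol\phi)\,e^{-\boldsymbol\phi\cdot K^{-1}\boldsymbol\phi/2}$. This weight is non-negative, so

$$
\langle e^{\mathbf t\cdot\mathbf q}\rangle\le e^{\mathbf t\cdot K^{-1}\mathbf t/2},
\qquad
\langle(\mathbf t\cdot\mathbf q)^2\rangle\le\mathbf t\cdot K^{-1}\mathbf t . \tag{8}
$$

More can be said if the chemical charges consist of a Gaussian part and independent Poisson numbers of transfers $\pm\mathbf x$, for instance transfers of $\pm\zeta e$ along bonds. Then

$$
\ln\hat\nu=-\tfrac12\boldsymbol\phi\cdot\Sigma_G\boldsymbol\phi
+\sum_{\mathbf x}z_{\mathbf x}\,[\cos(\mathbf x\cdot\boldsymbol\phi)-1], \tag{9}
$$

with $z_{\mathbf x}\ge0$ and $\Sigma=\Sigma_G+\sum z_{\mathbf x}\mathbf x\mathbf x^{\sf T}$. It follows that $\nabla\nabla W\le K^{-1}+\Sigma$ as matrices.

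Integration by parts gives $\overline{\boldsymbol\phi\,(\nabla W)^{\sf T}}=1$ and $\overline{\nabla W(\nabla W)^{\sf T}}=\overline{\nabla\nabla W}$. Expand the inequality $\overline{(\mathbf s\cdot\boldsymbol\phi-\mathbf h\cdot\nabla W)^2}\ge0$ and optimize over $\mathbf h$. The result is

$$
\overline{\boldsymbol\phi\boldsymbol\phi^{\sf T}}\ge(K^{-1}+\Sigma)^{-1}.
$$

The second-order term of Eq. (7) now yields the upper half of

$$
F(\Sigma_G)\le\langle\mathbf q\mathbf q^{\sf T}\rangle\le F(\Sigma),
\qquad
F(\Sigma)\equiv K^{-1}-K^{-1}(K^{-1}+\Sigma)^{-1}K^{-1}. \tag{10}
$$

For the lower half, fix the Poisson part of the charges. The remaining part is Gaussian with covariance $F(\Sigma_G)$, and fluctuations of its mean can only add to this.

It remains to relate $K^{-1}$ to the geometry. Let $f$ be any function that vanishes at infinity and whose average over bead $n$, in structure $s$, is $t_n$. If $\varphi$ is the potential of the charges $\mathbf q$, Poisson's equation gives

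$$
2\mathbf t\cdot\mathbf q-\mathbf q\cdot C_s\mathbf q
=\frac{\epsilon_g}{4\pi}\int\left(2\nabla f\cdot\nabla\varphi-|\nabla\varphi|^2\right)dV
\le\frac{\epsilon_g}{4\pi}\int|\nabla f|^2dV .
$$

Combine the two structures with the weights $1-\theta$ and $\theta$, maximize over $\mathbf q$, and set $\mathbf t=\mathbf d_j$. This gives

$$
\sum_j\mathbf d_j\cdot K^{-1}\mathbf d_j\le\mu_*^2 . \tag{11}
$$

Here $\mu_*$ is defined by Eq. (4) with $\Omega=(1-\theta)\Omega_1+\theta\Omega_2$. Each $\Omega_s$ may be evaluated for any field that interpolates the bead displacements in structure $s$.

Eqs. (8) and (11) prove that $\langle\mu_T^2\rangle\le\mu_*^2$. For the laws (9), we also use the identity

$$
\mathbf t\cdot F(\Sigma)\mathbf t=\min_{\mathbf h}\left[(\mathbf t-\mathbf h)\cdot\Sigma(\mathbf t-\mathbf h)+\mathbf h\cdot K^{-1}\mathbf h\right].
$$

The choice $\mathbf h=y\,\mathbf t$ gives $\langle\mu_T^2\rangle\le(1-y)^2\mu_0^2+y^2\mu_*^2$. Minimizing over $y$, we find

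$$
\boxed{\;\frac1{\langle\mu_T^2\rangle}\ge\frac1{\mu_0^2}+\frac1{\mu_*^2}.\;} \tag{12}
$$

The constant in $\mu_*$ is optimal. For $\theta=0$, Eq. (11) is an equality when $u_j$ is the potential of the charges $C_1^{-1}\mathbf d_j$. By Eq. (10), $\langle\mu_T^2\rangle$ then tends to $\mu_*^2$ as $\Sigma_G$ grows.

*Large dipoles.* Eq. (8) implies $\langle e^{\mathbf h\cdot\boldsymbol\mu_T}\rangle\le e^{\mathbf h\cdot\Gamma\mathbf h/2}$, where $\Gamma_{ij}=\mathbf d_i\cdot K^{-1}\mathbf d_j$ and ${\rm tr}\,\Gamma\le\mu_*^2$. Average this over a Gaussian vector $\mathbf h$ with variance $1/(2\mu_*^2)$ per component:

$$
\left\langle e^{\mu_T^2/4\mu_*^2}\right\rangle
\le\det\left(1-\frac{\Gamma}{2\mu_*^2}\right)^{-1/2}\le\sqrt2 . \tag{13}
$$

The last step uses $\prod_i(1-x_i)\ge1-\sum_i x_i$ for $0\le x_i\le1$. The probability of a dipole larger than $m$ is thus at most $\sqrt2\,e^{-m^2/4\mu_*^2}$.

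This allows us to relax premise (b). Suppose that only a fraction $w$ of the sterically allowed transitions can tunnel, and that these are selected in any charge-dependent way. The average in Eq. (13) over the selected set is at most $\sqrt2/w$. By Jensen's inequality,

$$
\left\langle\mu_T^2/\mu_*^2\right\rangle_{\rm selected}\le4\ln(\sqrt2/w). \tag{14}
$$

Even for $w=10^{-3}$, the bound on the root mean square dipole rises by less than a factor of six.

Some condition on the charges is necessary. If every bead carries exactly $\pm\zeta e$ and the beads move independently, the cross terms vanish and the random-walk value holds for any $\zeta$. Eq. (3) covers such cases. It shows that $\mu_*$ is exceeded only if $\mathbf u$ has weight at wave numbers where $\epsilon(k)<0$. Such overscreening does occur at molecular wavelengths [13].

### B. Piezoelectric View: A Lower Bound

In a real glass, charges do not simply follow the displacement field. Bonds resist stretching, molecules turn, and electrons redistribute. One might expect such relaxation to be able to cancel the dipole altogether. We now show that, in general, it cannot. We work to first order in $\mathbf u$ and to leading order in gradients, as is usual for piezoelectricity.

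Write $\rho=-\nabla\cdot\mathbf P$, where $\mathbf P$ is the frozen polarization. In the liquid, it responds to the total field with susceptibility $(\epsilon_s-\epsilon_g)/4\pi$. Only its longitudinal part creates a field, namely $\mathbf E_0=-4\pi\mathbf P_\parallel/\epsilon_g$. The power spectra per component are therefore [11]

$$
S_\perp=\frac{T_g(\epsilon_s-\epsilon_g)}{4\pi},\qquad
S_\parallel=\frac{\epsilon_g}{\epsilon_s}\,S_\perp . \tag{15}
$$

The dipole generated by the transition has three parts:

$$
\mu_{T,i}=\int\left[\rho\,u_i+\beta_{i,kl}\,u_{kl}+\frac{\delta\epsilon_{ij}}{4\pi}E_{0,j}\right]dV . \tag{16}
$$

The first is the transport of frozen charge. The second is the local piezoelectric response considered by LSW. It involves the symmetric strain $u_{kl}$ alone, because a rigid rotation merely carries the charges along [14]. The third comes from the strain dependence of the background [15],

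$$
\delta\epsilon_{ij}=\eta_1u_{ij}+\eta_2\,\delta_{ij}u_{ll},
$$

where $\eta_1$ and $\eta_2$ are the electrostriction constants of the glass.

The random tensor $\beta$ is correlated with $\mathbf P$. To find how, pole the liquid with a weak, slowly varying field and then freeze it. Both $\langle\beta\rangle$ and $\langle\mathbf P\rangle$ are linear and local in the total field. Hence $\langle\beta\rangle$ is a linear, local, isotropic function of $\langle\mathbf P\rangle$, and such a function has two coefficients, $b_1$ and $b_2$. Define a remainder $\beta'$ by

$$
\beta_{i,kl}u_{kl}=2b_1u_{ij}P_j+b_2P_iu_{ll}+\beta'_{i,kl}u_{kl}. \tag{17}
$$

By construction, $\beta'$ has no linear response to any slowly varying field conjugate to $\mathbf P$. By the fluctuation-dissipation theorem, it is uncorrelated with $\mathbf P$. Gaussian statistics are not needed here.

Now resolve the Fourier components of $\mathbf u$ and $\mathbf P$ along and across $\hat{\mathbf k}$. Introduce

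$$
A=1-\frac{\eta_1}{2\epsilon_g},\qquad B=1-\frac{\eta_1+\eta_2}{\epsilon_g}.
$$

Apart from the $\beta'$ term, Eq. (16) reads

$$
\boldsymbol\mu_T=\int_k ik\Big\{P_\parallel^*\big[(A+b_1)\,\mathbf u_\perp+(B+2b_1+b_2)\,u_\parallel\hat{\mathbf k}\big]
+b_1(\mathbf P_\perp^*\cdot\mathbf u_\perp)\,\hat{\mathbf k}+b_2\,u_\parallel\mathbf P_\perp^*\Big\}. \tag{18}
$$

All cross terms vanish in the mean square. Indeed, $P_\parallel$ and $\mathbf P_\perp$ are uncorrelated, and the two vectors accompanying each of them are orthogonal.

The $\beta'$ term adds a non-negative quadratic form in $\mathbf u_{\mathbf k}$. By isotropy, this form is $k^2(\Pi_t'|\mathbf u_\perp|^2+\Pi_l'|u_\parallel|^2)$, with $\Pi_t',\Pi_l'\ge0$. Altogether,

$$
\langle\mu_T^2\rangle=\Pi_t\int|\nabla\times\mathbf u|^2dV+\Pi_l\int(\nabla\cdot\mathbf u)^2dV, \tag{19}
$$

$$
\begin{aligned}
\Pi_t&=(A+b_1)^2S_\parallel+b_1^2S_\perp+\Pi_t',\\
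\Pi_l&=(B+2b_1+b_2)^2S_\parallel+2b_2^2S_\perp+\Pi_l' .
\end{aligned} \tag{20}
$$

The two integrals in Eq. (19) add up to $\Omega$. For $\beta=0$ and $\eta_1=\eta_2=0$, we recover Eq. (4).

The coefficient $b_1$ depends on the material, but it cannot remove both of the first two terms in $\Pi_t$. Their sum is smallest at $b_1=-AS_\parallel/(S_\parallel+S_\perp)$, where it equals $A^2S_\parallel S_\perp/(S_\parallel+S_\perp)$. Therefore

$$
\boxed{\;\langle\mu_T^2\rangle\ge\Pi_{\min}\int|\nabla\times\mathbf u|^2dV,\qquad
\Pi_{\min}=\frac{\epsilon_gT_g}{4\pi}\,\frac{\epsilon_s-\epsilon_g}{\epsilon_s+\epsilon_g}
\left(1-\frac{\eta_1}{2\epsilon_g}\right)^2 .\;} \tag{21}
$$

Every quantity in $\Pi_{\min}$ is a macroscopic constant. In a polar glass, $\Pi_{\min}$ vanishes only at the special value $\eta_1=2\epsilon_g$. Physically, a localized shear always involves local rotations, and these must turn the frozen polarization.

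The bound is attained by a volume-preserving transition with $\beta'=0$ and the above value of $b_1$. For weak polarity and $\eta_1=0$, that value is $-1/2$, which describes dipoles that simply follow the local rotation.

For $\eta_1=0$ and a volume-preserving transition, the ratio of Eq. (21) to Eq. (4) is $\epsilon_s/(\epsilon_s+\epsilon_g)\ge1/2$. Internal relaxation can then lower the root mean square dipole by at most a factor of $\sqrt2$.

Eq. (19) also has the same form as the elastic energy of the displacement,

$$
\Lambda=\frac12\int\left[G\,|\nabla\times\mathbf u|^2+M\,(\nabla\cdot\mathbf u)^2\right]dV,
$$

where $G$ and $M$ are the shear and longitudinal moduli. Hence $\langle\mu_T^2\rangle/2\Lambda$ lies between $\Pi_t/G$ and $\Pi_l/M$, regardless of the size and shape of the center. This is useful because the degree of cooperativity of the TLS is still debated [16].

### C. Comparison with Experiment

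The table uses $a=3$ Å and the RFOT estimate $\Omega=6a^3$ for every substance. The temperatures and dielectric constants are rounded, typical values, and nothing is fitted. The lower bound is evaluated for a volume-preserving transition with $\eta_1=0$. Dipoles are in Debye.

| Substance | $T_g$ (K) | $\epsilon_g$ | $\epsilon_s$ | $\zeta_*$ | $\mu_*$ | Eq. (4) | Eq. (21) | Reported |
|---|---|---|---|---|---|---|---|---|
| Polystyrene | 373 | 2.5 | 2.54 | 0.09 | 1.3 | 0.16 | 0.11 | 0.1 |
| PMMA | 380 | 2.6 | 5 | 0.09 | 1.3 | 0.9 | 0.75 | 0.2–0.4 |
| Glycerol | 190 | 3 | 70 | 0.07 | 1.0 | 1.0 | 1.0 | – |
| Silica | 1500 | 3.8 | – | 0.22 | 3.2 | ≤ 3.2 | – | 0.6 |

The polymer data are those collected in Ref. [5], and the silica value is the intrinsic dipole of Ref. [17]. Experiments often quote $\mu_T/2$, and $\Omega$ is uncertain by a factor of several. The comparison therefore tests only the scale and the trend.

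The value $\zeta\approx0.1$ that LSW assumed emerges here as the saturation value. The theory also distinguishes polystyrene from PMMA, which Eq. (1) with a generic $\zeta$ does not. The predicted ratio of their dipoles is about six, against an observed two to four.

For $\mu_*\approx1$ Debye, Eq. (13) limits the probability of an 8 Debye dipole to about $10^{-7}$. The defect of that size seen by Bauer and Kador [18] in a polycrystalline host would thus require a much larger $\Omega$, or charges outside the thermal class.

The constants $\Pi_t$ and $\Pi_l$ can also be measured without knowing $\Omega$, because the same coupling lets a uniform field emit sound. In the range of well-defined phonons, summing over the three acoustic branches $s$ gives

$$
\epsilon''(\omega)=\frac{4\pi^2}{3\rho_m}\sum_s\int_k\Pi_sk^2\,\delta(c_s^2k^2-\omega^2)
=\frac{\omega^3}{3\rho_m}\left(\frac{2\Pi_t}{c_t^5}+\frac{\Pi_l}{c_l^5}\right), \tag{22}
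$$

where $\rho_m$ is the mass density and $c_t$, $c_l$ are the speeds of sound. The $\omega^3$ law for locally neutral disorder is known [9,10]. The new statement is that its coefficient is at least $2\Pi_{\min}/(3\rho_mc_t^5)$. Conversely, since other loss mechanisms only add to $\epsilon''$, a measured absorption bounds $\Pi_t$ and $\Pi_l$ from above.

## III. Electric versus Elastic Interaction

LSW estimated the elastic interaction between two centers as $T_g(a/r)^3$, and noticed that the electric interaction could be comparable. Eq. (4) explains why. Omitting angular factors,

$$
\frac{\langle\mu_T^2\rangle}{\epsilon_gr^3}
=\frac{\Omega}{4\pi a^3}\left(1-\frac{\epsilon_g}{\epsilon_s}\right)T_g\left(\frac ar\right)^3 . \tag{23}
$$

The factor $\Omega/4\pi a^3$ is about one half. The electric interaction grows with polarity until it reaches the order of the elastic one, and then saturates. In this model, the chemical variability that it contributes to the Grüneisen parameter [5] enters through the single number $1-\epsilon_g/\epsilon_s$.

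There is also a lower bound that needs no estimate of $\Omega$. Suppose the anharmonic core of a center fits in a sphere of radius $R$ and volume $V$. Outside this sphere, $\mathbf u$ is the elastic response to forces $\mathbf f$ inside it, with no net force or torque [19]. The symmetric tensor $g_{ij}=\int f_ir_j\,dV$ gives the coupling of the splitting to strain.

Taking the curl of the equilibrium equation gives $G\nabla^2(\nabla\times\mathbf u)=-\nabla\times\mathbf f$. For $r>R$, therefore,

$$
\nabla\times\mathbf u=-\frac{3\,\hat{\mathbf r}\times g\hat{\mathbf r}}{4\pi Gr^3}+\text{higher multipoles}.
$$

The higher multipoles are orthogonal to the first term on every sphere. The angular average of $|\hat{\mathbf r}\times g\hat{\mathbf r}|^2$ is $(\frac13-\frac2{15})\,{\rm tr}\,g'^2$, where $g'$ is the traceless part of $g$. Consequently,

$$
\int|\nabla\times\mathbf u|^2dV\ge\frac{{\rm tr}\,g'^2}{5G^2V}=\frac{8\gamma_t^2}{G^2V}. \tag{24}
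$$

Here $\gamma_t$ is the usual transverse deformation potential. Its square is the orientational average of $(g_{xy}/2)^2$, which equals ${\rm tr}\,g'^2/40$.

In the standard tunneling model [2,3], the dielectric loss tangent is proportional to $4\pi\langle(\mu_T/2)^2\rangle/3\epsilon_g$. The transverse internal friction $Q^{-1}$ is proportional to $\gamma_t^2/G$, with the same prefactor. Eqs. (21) and (24) then give

$$
\frac{\tan\delta}{Q^{-1}}\ge\frac23\,\frac{T_g}{GV}\,
\frac{\epsilon_s-\epsilon_g}{\epsilon_s+\epsilon_g}
\left(1-\frac{\eta_1}{2\epsilon_g}\right)^2 . \tag{25}
$$

The density of TLS has dropped out. The bound counts only the elastic field outside the core, so it is weak for large cores. Still, it shows that centers which absorb shear waves in a polar glass must generically absorb microwaves as well.

## IV. Closing Remarks

We have replaced the adjustable partial charge in the TLS dipole by properties of the liquid at $T_g$. In weakly polar substances, the dipole grows as $\sqrt{\epsilon_s-\epsilon_g}$. In strongly polar ones, screening holds it near $\sqrt{\epsilon_gT_g\Omega/4\pi}$, which is of the order of a Debye.

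The results differ in status. Eq. (3) is exact for charges that move with the material, given premises (a) and (b). Eqs. (10)–(14) are rigorous for the stated bead models. Eqs. (4), (19)–(22) and (25) hold at leading order in gradients, and their accuracy for a core only a few beads across is not controlled. The numerical values further rely on the RFOT estimate of $\Omega$.

Premise (b) is not derived here, although it passes an order-of-magnitude check. With $\Pi\sim\epsilon_gT_g/4\pi$, the polarization induced by a strain adds a stiffness of order $T_g/a^3$. This is a few percent of $G$, so it should distort the displacement pattern only slightly.

Premise (a) fails for vapor-deposited films, whose charges need not have equilibrated at any single temperature. For such films, Eqs. (19) and (22) still apply if the charge disorder is isotropic and locally neutral. Their sub-terahertz absorption would then measure the electrical factor in the dipoles of their two-level systems.
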